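# Persistence of internal solitary waves on long waves within the rotation modified Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

A wave field with one narrow soliton in each period of a long sinusoidal wave is studied within the rotation modified Benjamin–Ono equation. Adiabatic theory predicts that the back influence of the soliton destroys this structure in a finite time. We prove that this prediction fails when the period is large. Up to small errors, the soliton and the complex amplitude of the long wave obey an integrable system with no radiative damping. Both integrals of this system are preserved beyond the predicted extinction time, and for an open set of initial data the structure survives for all time. In particular, a soliton of matched amplitude stays on a crest forever if the dimensionless amplitude of the long wave is less than $4^{2/3}$. We also construct exact stationary waves with solitons on the crests or in the troughs.

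## 1. Introduction

Grimshaw, Smyth & Stepanyants [2019; 2021], hereafter GSS, examined a Benjamin–Ono (BO) soliton riding on a long sinusoidal wave in a deep rotating fluid. Their study extended that of Ostrovsky & Stepanyants [2016] for the Ostrovsky equation, whose stationary periodic waves had been explored in [Chen & Boyd, 2001; Boyd & Chen, 2002]. In dimensionless variables the model [Grimshaw, 1985] is

$$u_t+uu_x-|D|u_x=\partial_x^{-1}u,\qquad D=-i\partial_x. \tag{1}$$

This is Eq. (8) of GSS, whose equations we number as in the 2019 preprint. Linear waves have the phase speed $k^{-2}-|k|$, and a soliton of amplitude $A$ has the speed $A/4$. The two are in resonance for small $k$ when $A\approx4/k^2$.

Taking one soliton in each period $\Lambda=2\pi/k$, GSS formally derived equations for its amplitude and position and for the amplitude $U$ of the long wave. These contain the radiative loss $dA/dt=-8\pi$ of an isolated soliton [Grimshaw et al., 2018], and they imply

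$$2\pi A+\tfrac12\Lambda U^2=\text{const}-16\pi^2t. \tag{2}$$

GSS concluded that there is no equilibrium and that the structure is always destroyed. By Eq. (2), the soliton would vanish no later than $t_*\approx1/(2\pi k^2)$.

The rigorous results known to us do not cover this problem. Zhang [2019] and Holmer & Zhang [2021] treat a BO soliton in a prescribed slowly varying potential, with no back influence. Bambusi & Gérard [2023] prove exponentially long stability for small Hamiltonian perturbations of the periodic BO equation, rotation included. In their normalisation the rotation term here has the large coefficient $k^{-3}$.

We prove that for small $k$ the interaction is governed by the system

$$\frac{dq}{dt}=\operatorname{Im}Z,\qquad \frac{dZ}{dt}=iqZ-4i. \tag{3}$$

Here $A\approx4k^{-2}(1+kq)$, and $Z$ is the complex amplitude of the long wave as seen from the soliton. The system has two integrals,

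$$I=|Z|^2+8q,\qquad H=\tfrac12q^2+\operatorname{Re}Z. \tag{4}$$

As a dynamical system, Eq. (3) is well known. It is the one-particle case of the single-wave model of plasma physics [O'Neil et al., 1971; Adam et al., 1981; Gomes et al., 2020]. What is new is its derivation from Eq. (1) and the control of the errors for long or infinite times.

The proof uses the Lax pair of the BO equation [Nakamura, 1979; Bock & Kruskal, 1979] in the periodic form of Gérard & Kappeler [2021]. Following spectral data under a perturbation is a classical idea [Kaup & Newell, 1978], applied to a periodic BO equation by Gassot [2022]. The use of energy and momentum for stability goes back to Benjamin [1972].

In Sec. 2 we state the main result and derive the equations of motion. In Sec. 3 we treat stationary waves and all-time stability, and then complete the proof of the main result. The findings are discussed in Sec. 4.

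## 2. Self-consistent description of a solitary wave and a long wave

### 2.1 Formulation and the main result

Put $\xi=kx$, $\tau=t/k$, $v=k^2u$ and $\varepsilon=k^3$. With a prime for $\partial_\tau$ and with $D=-i\partial_\xi$ from now on, Eq. (1) becomes

$$v'+vv_\xi-\varepsilon|D|v_\xi=F,\qquad F=\partial_\xi^{-1}v. \tag{5}$$

Both $v$ and $F$ are $2\pi$-periodic with zero mean. We write $\langle h\rangle$ for the mean of $h$, $h_n$ for its Fourier coefficients, and $\langle h,j\rangle=\langle h\bar j\rangle$. The norms $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are those of $L^2$, $L^1$ and $L^\infty$ for this mean. Also $\ell=\ln(1/\varepsilon)$.

For $p>0$ let

$$a^2=\frac{p}{p+2\varepsilon},\qquad \mathcal P(s)=\frac{1-a^2}{|1-ae^{is}|^2},\qquad V=2\varepsilon(\mathcal P-1). \tag{6}$$

Then $V_n=2\varepsilon a^{|n|}$ for $n\ne0$, and

$$(p-\varepsilon+\varepsilon|D|)V=\tfrac12V^2-2\varepsilon p. \tag{7}$$

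Thus $V$ is the periodic BO wave of speed $p-\varepsilon$. In the original variables it is a chain of algebraic solitons of amplitude $A=4k^{-2}(p+O(\varepsilon))$, with the mean subtracted. For $p$ near 1 and $|s|\le\pi$ we have $\mathcal P\lesssim\varepsilon/(\varepsilon^2+s^2)$. Hence $\|V\|_\infty\lesssim1$, $\|V\|\lesssim\varepsilon^{1/2}$ and $\|V\|_1\lesssim\varepsilon$.

We represent the field as

$$u=k^{-2}V(s)+\operatorname{Re}(Ze^{is})+w(s),\qquad s=kx-X,\quad p=1+kq, \tag{8}$$

where $w$ contains only the harmonics $|n|\ge2$. A smooth initial field is called *admissible* if it has this form with parameters $q_0,Z_0,X_0$ and

$$|q_0|\le R,\qquad |Z_0|\le R,\qquad \sum_n(1+\varepsilon|n|)|w_n|^2\le R^2k^2 .$$

The number $R$ is arbitrary but fixed. The choice $w=0$ is the configuration of GSS. We write $I_0,H_0$ for the values of (4) at $(q_0,Z_0)$. Implicit constants never depend on $k$ or on time.

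**Theorem 1.** *For every $R$ there is $c>0$ such that, for all sufficiently small $k$, every solution of Eq. (1) with admissible data has the form (8) for*

$$0\le t\le c\,k^{-2}\ln(1/k).$$

*The parameters $q,Z,X$ start within $O(k^{1/2})$ of $q_0,Z_0,X_0$ and satisfy*

$$\frac{dq}{dt}=\operatorname{Im}Z+O(k^{1/2}),\qquad \frac{dZ}{dt}=iqZ-4i+O(k^{3/2}),\qquad \frac{dX}{dt}=\frac1k+q+O(k^2). \tag{9}$$

*Throughout this interval,*

$$|I-I_0|\lesssim k^{1/2},\qquad |H-H_0|\le k^{1/5},\qquad \|w\|\lesssim k^{3/5}. \tag{10}$$

The bounds (10) keep $q$ bounded, so the soliton amplitude changes only by a fraction $O(k)$. For small $k$ the time interval is arbitrarily many times longer than $t_*$. By contrast, Eq. (2) amounts to $I=I_0-16\pi kt$.

### 2.2 Spectral relations and initial values

Let $\Pi$ be the projection onto the harmonics $n\ge0$. Put $g=\Pi v$ and $T_bh=\Pi(bh)$, and let $S$ be multiplication by $e^{i\xi}$. On the range of $\Pi$ consider

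$$M=T_v-2\varepsilon D,\qquad B=i\varepsilon D^2-iT_vD-iT_{D\bar g}.$$

These are the Lax operators of [Gérard & Kappeler, 2021, Sec. 2] for the potential $v/2\varepsilon$, multiplied by $-2\varepsilon$ and $\varepsilon$ respectively. The operator $M$ is self-adjoint, $B$ is skew-adjoint, $M1=g$ and $B1=0$. For solutions of Eq. (5), therefore,

$$M'=[B,M]+T_F,\qquad g'=Bg+\Pi F. \tag{11}$$

The identities $T_bSh=ST_bh+\langle bSh\rangle$ and $DS=S(D+1)$ give

$$MSh=S(M-2\varepsilon)h+\langle Sh,g\rangle,\qquad BS-SB=-iS(M-\varepsilon). \tag{12}$$

Equation (5) conserves $P=\|g\|^2$ and

$$K=2P-\langle Mg,g\rangle-2\|D^{-1}g\|^2=\|v\|^2-\|F\|^2-\tfrac13\langle v^3\rangle+\varepsilon\langle v|D|v\rangle. \tag{13}$$

We use the following facts from [Gérard & Kappeler, 2021, Secs. 2, 3]. The eigenvalues $\lambda_0>\lambda_1>\dots$ of $M$ are simple. The numbers $\gamma_n=(\lambda_{n-1}-\lambda_n)/2\varepsilon-1$ are nonnegative, and $\lambda_0=2\varepsilon\sum\gamma_n$, $P=4\varepsilon^2\sum n\gamma_n$. Consequently

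$$0\le\lambda_0\le P/2\varepsilon,\qquad \lambda_0+\lambda_1\le P/2\varepsilon. \tag{14}$$

Our solutions have $\|v\|\lesssim\varepsilon^{1/2}$. The inequality $\|h\|_\infty^2\lesssim\|h\|^2+\|h\|\|Dh\|$ then yields

$$\varepsilon\|Dh\|+\varepsilon^{1/2}\|h\|_\infty\lesssim\|Mh\|+\|h\|. \tag{15}$$

Smooth solutions are global. Indeed, by Eq. (11), $(Mg)'-BMg=T_Fg+M\Pi F$, whose norm is bounded in terms of $P$. Similarly, the norm of $(M^2g)'-BM^2g$ is bounded in terms of $\|v\|_{H^1}$. By Eq. (15), first the $H^1$ norm and then the $H^2$ norm stay finite, so the usual local solution can be continued.

For $v=V$ the spectrum is explicit. Let $\Theta=(e^{is}-a)/(1-ae^{is})$, so that $|\Theta|=1$ and $D\Theta=\mathcal P\Theta$. The functions

$$f_V=\frac{\sqrt{1-a^2}}{1-ae^{is}},\qquad e_n=\Theta e^{ins}\quad(n\ge0) \tag{16}$$

form an orthonormal basis, with $M_Vf_V=pf_V$ and $M_Ve_n=-2\varepsilon(n+1)e_n$.

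Now take admissible data and write $v=V+\psi$, with $p_0=1+kq_0$. Then $\langle V\psi\rangle=O(k^{9/2})$. Equations (6) and (7) give $P(V)=2\varepsilon p_0$ and $K(V)=2\varepsilon p_0(2-p_0)+O(\varepsilon^2)$. The part of $K$ linear in $\psi$ is

$$2(1-p_0+\varepsilon)\langle V\psi\rangle-2\langle\psi D^{-2}V\rangle=-4k^5\operatorname{Re}Z_0+O(k^{11/2}).$$

The remaining terms are $O(k^6)$, because the first harmonic cancels in $\|\psi\|^2-\|D^{-1}\psi\|^2$ and $\langle|h|^3\rangle\lesssim\|h\|^2\|h\|_{H^{1/2}}$. Thus

$$P=2\varepsilon+\tfrac14k^4I_0+O(k^{9/2}),\qquad K=2\varepsilon-4k^5H_0+O(k^{11/2}). \tag{17}$$

At every time we **define** the soliton parameters by

$$p=\lambda_0,\qquad X=\arg z,\qquad z=\langle Sf,f\rangle,$$

where $f$ is a normalised eigenfunction for $\lambda_0$. Equation (8) then defines $q$, $Z$ and $w$.

At $t=0$, Eqs. (14) and (15) give $|\langle\psi|h|^2\rangle|\lesssim k^{3/2}$ for $h=f$ and $h=f_V$. By the variational principle,

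$$p_0-Ck^{3/2}\le\lambda_0\le p_0|\langle f,f_V\rangle|^2+Ck^{3/2}.$$

Hence $q(0)=q_0+O(k^{1/2})$, and $f$ is within $O(k^{3/4})$ of $f_V$ up to a phase. It follows that $X(0)-X_0$ and $Z(0)-Z_0$ are $O(k^{3/4})$.

### 2.3 The shape of the wave field

In what follows we work on a time interval $[0,\tau_1]$ on which $|q|\le R_1$. The constant $R_1$ will be fixed in each application. By Eqs. (14) and (17), $\lambda_1\le Ck$, so $p$ is separated from the rest of the spectrum.

Let $Q$ be the projection orthogonal to $f$, and put

$$\sigma=p-2\varepsilon,\qquad \alpha=\langle g,f\rangle=p\langle1,f\rangle,\qquad r=Qg,\qquad y=(\sigma-M)^{-1}r.$$

Then $\|y\|\lesssim\|r\|$, $\langle y,r\rangle\ge0$ and $(\sigma-M)(1+y-\alpha f/2\varepsilon)=\sigma$. By Eq. (12), $(\sigma-M)Sf$ is also constant. Since $\sigma$ is not an eigenvalue, $1+y-\alpha f/2\varepsilon$ is a multiple of $Sf$.

Taking means gives $1+\langle y\rangle=|\alpha|^2/(2\varepsilon p)$. Also $\sigma\langle y\rangle=\langle r\rangle+\langle y,r\rangle$ and $\langle r\rangle=-|\alpha|^2/p$. We obtain two exact relations:

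$$|\alpha|^2=2\varepsilon(\sigma+\langle y,r\rangle), \tag{18}$$

$$\alpha f\,(1-\omega e^{i\xi})=2\varepsilon(1+y), \tag{19}$$

where $\omega$ is a complex number. From $\|r\|^2=P-|\alpha|^2$ and Eqs. (17), (18),

$$\|r\|+\|y\|\lesssim k^2,\qquad |\alpha|^2=2\varepsilon p+O(\varepsilon^2).$$

The inner product of Eq. (19) with $f$ gives $\omega z=\sigma/p$, so $\omega=|\omega|e^{-iX}$. Comparing norms in Eq. (19) gives

$$|\alpha|^2(1+|\omega|^2-2\sigma/p)=4\varepsilon^2(1+O(k^2)).$$

Therefore $|\omega|=a+O(\varepsilon k^2)$ and $|z|=1-O(\varepsilon)$. From here on all functions and Fourier coefficients refer to $s=\xi-X$. Pointwise,

$$\alpha f=G\,(1+y)(1+O(k^2)),\qquad G=\frac{2\varepsilon}{1-ae^{is}}=\Pi V+2\varepsilon. \tag{20}$$

Expanding Eq. (19) in a geometric series and applying the Cauchy–Schwarz inequality also gives $|(\alpha f)_n|\lesssim\varepsilon$ and $(\alpha f)_1=2\varepsilon+O(\varepsilon k^2)$.

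Write $r=be^{is}+\tilde r$ with $b=r_1$, and measure the remainder by

$$N=\varepsilon+\|\tilde r\|.$$

We have $\|Me^{is}\|\lesssim\varepsilon^{1/2}$, and hence $|\langle e^{is},f\rangle|\lesssim\varepsilon^{1/2}$. The function $\tilde y=y-be^{is}/\sigma$ satisfies

$$(\sigma-M)\tilde y=\tilde r+bMe^{is}/\sigma,\qquad \langle\tilde y,f\rangle=-b\langle e^{is},f\rangle/\sigma.$$

Thus $\|\tilde y\|+\|M\tilde y\|\lesssim N$, and Eq. (15) gives

$$\varepsilon\|Dy\|+\varepsilon^{1/2}\|y\|_\infty\lesssim N. \tag{21}$$

Next we estimate $N$ from the conservation of

$$K=(2-p)|\alpha|^2+2\|r\|^2-\langle Mr,r\rangle-2\sum_{n\ge1}n^{-2}|r_n+(\alpha f)_n|^2.$$

Write $r=bQe^{is}+Q\tilde r$. Since $\langle MQe^{is},Qe^{is}\rangle\le-2\varepsilon$ and $\lambda_1\le Ck$,

$$\langle Mr,r\rangle\le Ck\|\tilde r\|^2+Ck^{7/2}\|\tilde r\|.$$

In the second and fourth terms of $K$, the harmonic $n=1$ contributes $-8\varepsilon\operatorname{Re}b+O(\varepsilon^2)$. The other harmonics contribute at least $\|\tilde r\|^2-C\varepsilon^2$.

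Let $\psi=v-V$. Its first coefficient is $\zeta=k^2Z/2=b+O(\varepsilon k^2)$, so $Z$ is bounded and

$$K\ge2\varepsilon-4k^5H+\tfrac12\|\tilde r\|^2-C\varepsilon^2.$$

Comparison with Eq. (17) yields the basic inequality

$$N^2\lesssim k^5\,(H-H_0+Ck^{1/2}). \tag{22}$$

In particular, $N\lesssim k^{5/2}$, $\|y\|_\infty\lesssim k$ and $H\ge H_0-Ck^{1/2}$. Furthermore $P=2\varepsilon p+|\zeta|^2+O(N^2)$, whence

$$I=I_0+O(k^{1/2}). \tag{23}$$

Finally, with $\rho=|f|^2$, Eq. (20) gives

$$\Pi\psi=r+Gy+O_{L^2}(\varepsilon),\qquad \rho=\mathcal P\,(1+2\operatorname{Re}y+O(k^2)). \tag{24}$$

Hence $\psi=2\operatorname{Re}(\zeta e^{is})+W$, where $W=k^2w$ satisfies $\|W\|\lesssim N$. Comparing the last expression for $P$ with $P=2\varepsilon p+\langle V\psi\rangle+\|\Pi\psi\|^2$, we also find $\langle V\psi\rangle=O(N^2)$.

### 2.4 Equations of motion

By Eq. (11), $p'=\langle F\rho\rangle$. Since $\langle\rho\rangle=\langle\mathcal P\rangle=1$,

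$$p'=\langle F\mathcal P\rangle+\langle(F-F|_{s=0})(\rho-\mathcal P)\rangle.$$

Split $F=F_V+\partial^{-1}\psi$, where $F_V=\partial^{-1}V$ is odd and $|F_V|\lesssim\varepsilon$. The increment of $\partial^{-1}\psi$ from $s=0$ is $O(k^2|s|^{1/2})$, and $\langle|s|^{1/2}\mathcal P\rangle\lesssim\varepsilon^{1/2}$. Equation (24) therefore gives

$$p'=2\sum_{n\ge1}\frac{a^n}{n}\operatorname{Im}\psi_n+2\langle F_V\mathcal P\operatorname{Re}y\rangle+O(k^{9/2})=2\operatorname{Im}\zeta+O(N). \tag{25}$$

In the fixed frame, and with a suitable choice of phase, $f'=Bf+\chi$, where $\chi=(p-M)^{-1}QT_Ff$. Since $Qf=0$,

$$\|\chi\|^2\lesssim\langle|F-F|_{s=0}|^2\rho\rangle\lesssim\varepsilon\langle|s|\mathcal P\rangle\lesssim\varepsilon^2\ell.$$

By Eq. (12), $z'=i(p-\varepsilon)z+\langle S\chi,f\rangle+\langle Sf,\chi\rangle$. As $\chi\perp f$, each of the last two terms is at most $\|\chi\|(1-|z|^2)^{1/2}$ in modulus. Thus

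$$X'=p-\varepsilon+O(k^4). \tag{26}$$

In the moving frame, Eqs. (5) and (7) give

$$\psi'=(X'+\varepsilon|D|)\psi_s+\partial^{-1}\psi-(V\psi+\tfrac12\psi^2)_s+F_V-p'\partial_pV+(X'-p+\varepsilon)V_s.$$

For $n\ge1$, using $\|s\mathcal P\|\lesssim\varepsilon^{1/2}$ and $\|s\mathcal P\|_1\lesssim\varepsilon\ell$, we have

$$(V\psi)_n=\langle V\psi\rangle-2\varepsilon\psi_n+2\varepsilon\langle\mathcal P\psi(e^{-ins}-1)\rangle=-2\varepsilon\psi_n+O(N^2+n\varepsilon^{3/2}N).$$

Also $|\partial_pV_n|\lesssim n\varepsilon^2$. With $\Omega_n=n(p+\varepsilon)+\varepsilon n^2-1/n$, it follows that

$$\psi_n'=i\Omega_n\psi_n-\frac{2i\varepsilon a^n}{n}-\frac{in}{2}(\psi^2)_n+O(nN^2+n^2\varepsilon^{3/2}N).$$

For $n=1$ this reads

$$\zeta'=i(p-1+2\varepsilon)\zeta-2i\varepsilon-i\bar\zeta\psi_2+O(N^2). \tag{27}$$

Equations (25)–(27) prove Eq. (9) for as long as $|q|\le R_1$.

For $n\ge2$ we have $\Omega_n\ge n/2$ and $(\psi^2)_n=\delta_{n2}\zeta^2+O(k^2N)$. We separate the forced part by setting

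$$\psi_n=\psi_n^*+\eta_n,\qquad \psi_n^*=\frac{2\varepsilon a^n/n+\delta_{n2}\zeta^2}{\Omega_n}.$$

Since $|p'|\lesssim k^2$ and $|\zeta'|\lesssim k^3$, we have $|(\psi_n^*)'|\lesssim k^5\le k^2N$. Therefore

$$\eta_n'=i\Omega_n\eta_n+O(nk^2N+n^2\varepsilon^{3/2}N),\qquad |\eta_n|\lesssim N. \tag{28}$$

## 3. Dynamics of a BO solitary wave on a sinusoidal wave

### 3.1 Stationary waves

The equilibria of Eq. (3) are $Z=U$, $q=4/U$, with $U\neq0$ real. The soliton sits on a crest if $U>0$ and in a trough if $U<0$. Equation (3) implies $d^2q/dt^2=Hq-q^3/2-4$, so the squared frequency of small oscillations is

$$16/U^2-U.$$

A trough is always a centre. A crest is a centre for $U<4^{2/3}\approx2.52$ and a saddle for $U>4^{2/3}$. With a prescribed long wave the term $16/U^2$ is absent, and GSS found every crest to be a saddle.

Each of these equilibria corresponds to an exact solution.

**Theorem 2.** *For every real $U\ne0$ and all sufficiently small $k$, Eq. (1) has a smooth travelling wave of the form (8), with speed $k^{-2}(p-\varepsilon)$, with $w$ even, and with*

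$$Z=U,\qquad q=4/U+O(k^{3/2}),\qquad \|w\|+\varepsilon\|Dw\|\lesssim k.$$

*Proof.* Let $|q-4/U|\le1$ and $\psi=k^2U\cos s+W$. By Eq. (7), we must solve

$$(p-\varepsilon+\varepsilon|D|-D^{-2}-V)\psi=D^{-2}V+\tfrac12\psi^2+\text{const}. \tag{29}$$

Let $L$ be the operator on the left, compressed to even functions with harmonics $|n|\ge2$. We claim that

$$\|W\|+\varepsilon\|DW\|\lesssim\|LW\|.$$

If not, there is a sequence with $k\to0$ for which the left side equals 1 and $LW\to0$. Since $\|VW\|_1\to0$, we have $(1+\varepsilon|D|-D^{-2}-V)W\to0$ in $L^2$, and each fixed Fourier coefficient of $W$ tends to zero. Hence $D^{-2}W\to0$ and $(1+\varepsilon|D|-V)W\to0$ in $L^2$.

The functions $\varepsilon^{1/2}W(\varepsilon\eta)$ are bounded in $H^1$ over a period. A subsequence converges locally uniformly to an even $\widetilde W\in H^1(\mathbb R)$. Periodisation commutes with $|D|$, so testing against periodised test functions gives

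$$\Big(1+|D|-\frac4{1+\eta^2}\Big)\widetilde W=0.$$

The kernel of this operator is spanned by the derivative of the soliton, which is odd [Bennett et al., 1983]. Thus $\widetilde W=0$. As $|V(\varepsilon\eta)|\lesssim(1+\eta^2)^{-1}+\varepsilon$ on a period, we get $\|VW\|\to0$. Then $(1+\varepsilon|D|)W\to0$, a contradiction.

Being self-adjoint, $L$ is therefore uniformly invertible. The harmonics $|n|\ge2$ of Eq. (29) say that $LW$ is the projection of

$$D^{-2}V+k^2UV\cos s+\tfrac12\psi^2.$$

At $W=0$ this has norm $O(\varepsilon)$. On a ball $\|W\|+\varepsilon\|DW\|\le C\varepsilon$ its Lipschitz constant is $O(\varepsilon^{1/2})$. The contraction principle gives a solution $W$ in this ball, continuous in $q$.

The first harmonic of Eq. (29) now reads $k^3(qU/2-2)=O(k^{9/2})$. The intermediate value theorem supplies $q$, and smoothness follows from the equation. ∎

### 3.2 Solitary waves that survive for all time

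For $I_0>3\cdot4^{4/3}$, the equation $U^2+32/U=I_0$ has two positive roots $U_1<4^{2/3}<U_2$. They are the centre and the saddle on the crest. On the surface $I=I_0$,

$$H=\Gamma(|Z|)-(|Z|-\operatorname{Re}Z),\qquad \Gamma(U)=\frac{(I_0-U^2)^2}{128}+U. \tag{30}$$

The function $\Gamma$ increases on $[0,U_1]$, decreases on $[U_1,U_2]$, and has $\Gamma''(U_1)<0$.

**Theorem 3.** *Let $(q_0,Z_0)$ lie in a compact subset of the open region*

$$I_0>3\cdot4^{4/3},\qquad |Z_0|<U_2,\qquad H_0>\Gamma(U_2).$$

*For sufficiently small $k$, every solution with admissible data satisfies Eqs. (8) and (9) for all $t\ge0$, and*

$$\|w\|\lesssim k^{1/2},\qquad |I-I_0|\lesssim k^{1/2},\qquad |Z-U_1|^2\lesssim\Gamma(U_1)-H_0+k^{1/2}.$$

*Proof.* Choose $R_1$ so that $|Z|\le U_2$ and $|I-I_0|\le1$ imply $|q|\le R_1-1$. While $|q|\le R_1$, Eqs. (22), (23) and (30) give

$$\Gamma(|Z|)-(|Z|-\operatorname{Re}Z)\ge H_0-Ck^{1/2}>\Gamma(U_2).$$

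Thus $|Z|$ cannot reach $U_2$, and so $|q|$ cannot reach $R_1$. All the estimates of Sec. 2 therefore hold for all time.

On the disc $|Z|\le U_2$ we have $\Gamma(U_1)-\Gamma(|Z|)\gtrsim(|Z|-U_1)^2$. The last bound now follows from the identity $|Z-U_1|^2=(|Z|-U_1)^2+2U_1(|Z|-\operatorname{Re}Z)$. ∎

In particular, take $Z_0=U\in(0,4^{2/3})$ and $q_0=4/U$. Then $Z(t)=U+O(k^{1/4})$ for all time, so the soliton never leaves the crest.

### 3.3 Influence of the radiation near the soliton

Inequality (22) bounds $H$ only from below. For other orbits, including those in a trough, we must show that $H$ does not drift upwards. The first step is to prove that radiation passing through the soliton exerts little force on average. This is in the spirit of local smoothing estimates [Kato, 1983].

**Lemma.** *For every subinterval $J\subset[0,\tau_1]$ of length at most 1,*

$$\Big\|\int_Jy(\cdot,\tau)\,d\tau\Big\|_\infty\lesssim\varepsilon^{1/2}\ell. \tag{31}$$

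*Proof.* We have

$$y=\frac1{2\pi i}\oint_{|\lambda-1|=1/2}\frac{(\lambda-M)^{-1}g}{\lambda-\sigma}\,d\lambda.$$

Differentiate this using Eq. (11) and $\|F\|_\infty\lesssim\varepsilon^{1/2}$. In the moving frame we obtain

$$y'=(B+iX'D)y+O_{L^2}(\varepsilon^{1/2}).$$

Freeze $p$, $V$ and the basis (16) at one instant of $J$. Since $|p'|\lesssim k^2$, on $J$ we have $X'=p-\varepsilon+O(k^2)$ and $v-V=2\operatorname{Re}(\zeta e^{is})+O_{L^2}(k^{5/2})$.

Let $\mathcal B=B_V+i(p-\varepsilon)D$. Because $V$ is a travelling BO wave, $\mathcal B$ commutes with $M_V$. Hence $\mathcal Be_n=i\nu_ne_n$ with real $\nu_n$. From $\mathcal B1=0$ and $\langle1,e_0\rangle=-a\neq0$ we get $\nu_0=0$. Equation (12) gives $\mathcal BS-S\mathcal B=iS(p-M_V)$, so

$$\nu_n=n\big(p+\varepsilon(n+1)\big).$$

By Eq. (21), $\|Dy\|\lesssim k^{-1/2}$. Thus $(X'-p+\varepsilon)Dy$ and $(v-V)Dy$ have norms $O(k^{3/2})$.

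The remaining part of $B-B_V$ is the Toeplitz operator with symbol $-iD\overline{\Pi(v-V)}$. The sinusoidal part of $v-V$ contributes $O(k^4)$ to its matrix element between $y$ and $e_n$. For the rest of $v-V$ we integrate by parts and obtain the bound

$$Ck^{5/2}\big(\|Dy\|+\|y\|\,\|De_n\|_\infty\big)\lesssim k^{3/2}(1+\varepsilon n).$$

Consequently

$$\langle y,e_n\rangle'=i\nu_n\langle y,e_n\rangle+O\big(\varepsilon^{1/2}(1+\varepsilon n)\big).$$

Integrating over $J$ and dividing by $\nu_n$, we find $|\int_J\langle y,e_n\rangle d\tau|\lesssim\varepsilon^{1/2}/n$ for $n\ge1$. Since $|e_n|=1$, the modes $1\le n\le\varepsilon^{-3}$ contribute $O(\varepsilon^{1/2}\ell)$ to (31).

The higher modes contribute at most $C\varepsilon^{1/2}\|M_Vy\|\lesssim\varepsilon^{1/2}$, by the Cauchy–Schwarz inequality. The mode $e_0$ contributes $O(k^2)$. Finally, $y\perp f$, and by Eq. (20) $f$ is within $O(k)$ of $f_V$ up to a phase. Hence $|\langle y,f_V\rangle|\,\|f_V\|_\infty\lesssim k^3\varepsilon^{-1/2}=\varepsilon^{1/2}$. ∎

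Now set $\kappa=k^{1/6}$ and $a_1=1-\varepsilon/\kappa$. We split the force (25) into its long-scale and short-scale parts:

$$p'-2\operatorname{Im}\zeta=2\sum_{n\ge2}\frac{a_1^n}{n}\operatorname{Im}\psi_n+\mathcal E+O(k^{9/2}), \tag{32}$$

where

$$\mathcal E=2\operatorname{Im}\langle\Pi\psi,\Psi\rangle+2\langle F_V\mathcal P\operatorname{Re}y\rangle,\qquad \Psi=\sum_{n\ge1}\frac{a^n-a_1^n}{n}e^{ins}=\int_{a_1}^a\frac{e^{is}\,d\mu}{1-\mu e^{is}}.$$

The integral representation shows that $\|\Psi\|\lesssim(\varepsilon/\kappa)^{1/2}$ and $\|\Psi\|_1+\varepsilon\|D\Psi\|_1\lesssim\varepsilon\ell/\kappa$. The latter bound also holds for $\partial_p\Psi$.

Since $\|\psi y\|\lesssim\varepsilon$, we have $r=(\sigma+2\varepsilon D-T_V)y+O_{L^2}(\varepsilon)$. With Eq. (24) this gives

$$\mathcal E=\operatorname{Re}\langle y,\Phi\rangle+O(\varepsilon^{3/2}/\kappa),\qquad \Phi=2F_V\mathcal P+2i(\sigma+\bar G-V+2\varepsilon D)\Psi.$$

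The function $\Phi$ depends on time only through $p$, and $\|\Phi\|_1+\|\partial_p\Phi\|_1\lesssim\varepsilon\ell/\kappa$. Freezing $p$ on $J$ changes $(p-1)\langle y,\Phi\rangle$ by $O(k^3\varepsilon\ell/\kappa)$. The Lemma then yields

$$\Big|\int_J(p-1)\,\mathcal E\,d\tau\Big|\lesssim k\varepsilon^{3/2}\ell^2/\kappa=k^{16/3}\ell^2. \tag{33}$$

### 3.4 Persistence beyond the extinction time

We can now complete the proof of Theorem 1. Since $k^2H=\frac12(p-1)^2+2\operatorname{Re}\zeta$, Eqs. (27) and (32) give

$$k^2H'=\mathcal S+2(p-1)\sum_{n\ge2}\frac{a_1^n}{n}\operatorname{Im}\eta_n+2\operatorname{Im}(\bar\zeta\eta_2)+(p-1)\mathcal E+O(N^2+k^{11/2}). \tag{34}$$

The slow term is

$$\mathcal S=\frac{(p-1)a_1^2\operatorname{Im}\zeta^2}{\Omega_2}-4\varepsilon\operatorname{Im}\zeta+2\operatorname{Im}(\bar\zeta\psi_2^*)=\frac{k^5}{3}(q\operatorname{Re}Z-8)\operatorname{Im}Z+O(k^6).$$

By Eq. (9), it is almost a total derivative:

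$$\mathcal S=-k^4\Big[\tfrac16(\operatorname{Re}Z)^2+\tfrac83q\Big]'+O(k^{11/2}).$$

Its integral over $[0,\tau]$ is therefore $O(k^4+k^{11/2}\tau)$.

The terms containing $\eta_n$ oscillate. For any $C^1$ function $m(\tau)$, Eq. (28) gives

$$\int_0^\tau m\eta_n=\Big[\frac{m\eta_n}{i\Omega_n}\Big]_0^\tau-\int_0^\tau\Big(\frac m{i\Omega_n}\Big)'\eta_n+\int_0^\tau O\big(|m|(k^2+n\varepsilon^{3/2})N\big). \tag{35}$$

Taking $m=\bar\zeta$ shows that $\int_0^\tau\bar\zeta\eta_2=O(k^{9/2}+k^{11/2}\tau)$.

For $m=p-1$, Eq. (25) gives

$$(m/\Omega_n)'=2\mu_n\operatorname{Im}\zeta+O(N/n),\qquad \mu_n=\partial_p\big[(p-1)/\Omega_n\big],$$

where $|\mu_n|+|\partial_p\mu_n|\lesssim1/n$. Apply Eq. (35) again with $m=2\mu_n\operatorname{Im}\zeta$, for which $|m|\lesssim k^2/n$ and $|m'|\lesssim k^3/n$. The result is

$$\Big|\int_0^\tau(p-1)\eta_n\Big|\lesssim\frac{k^{7/2}}n+\int_0^\tau\Big(\frac{N^2}{n}+k^3N+nk\varepsilon^{3/2}N\Big).$$

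We sum with the weights $a_1^n/n$, using $\sum a_1^n/n\lesssim\ell$ and $\sum a_1^n\le\kappa/\varepsilon$. The total is bounded by a constant times

$$k^{7/2}+\int_0^\tau\big(N^2+k^3\ell N+\kappa k^{5/2}N\big)\lesssim k^{7/2}+k^{16/3}\tau+\int_0^\tau N^2.$$

Now integrate Eq. (34), applying Eq. (33) on successive unit intervals. Using Eq. (22) and $H(0)=H_0+O(k^{1/2})$, we obtain

$$|H(\tau)-H_0|\lesssim k^{1/2}+k^{1/3}\ell^2\varepsilon(1+\tau)+\varepsilon\int_0^\tau|H-H_0|.$$

Gronwall's inequality gives

$$|H-H_0|\lesssim k^{1/3}\ell^2\exp(C_1\varepsilon\tau),\qquad \varepsilon\tau=k^2t.$$

Take $c=1/(10C_1)$. For $t\le ck^{-2}\ln(1/k)$ and small $k$, the right side is $O(k^{7/30}\ell^2)$, so $|H-H_0|\le k^{1/5}$. Equation (22) then gives $\|w\|\lesssim k^{-2}N\lesssim k^{3/5}$, and the bound on $I$ is Eq. (23).

It remains to fix $R_1$. The inequalities $I\le I_0+1$ and $H\le H_0+1$ imply

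$$8q\le I_0+1,\qquad \tfrac12q^2\le H_0+1+\sqrt{I_0+1-8q}.$$

Hence they imply $|q|\le R_1-1$ for some $R_1$ depending only on $R$. With this choice, $|q|$ cannot reach $R_1$ within the stated time interval. This proves Theorem 1. ∎

As an application, let the soliton start at a trough equilibrium, $Z_0=U<0$ and $q_0=4/U$. On the surface $I=I_0$ this point is the unique, nondegenerate minimum of $H$. By Eq. (10), $Z(t)=U+O(k^{1/10})$ throughout the interval of Theorem 1. Thus the soliton stays in its trough, and the long wave keeps its amplitude, long after the time $t_*$.

## 4. Conclusion

We have shown that a chain of BO solitons and a resonant long wave exchange energy according to the conservative system (3). For a sufficiently large period, the structure outlives the extinction time of adiabatic theory for all admissible data (Theorem 1). It has exact stationary states (Theorem 2), and it survives for all time on an open set of data (Theorem 3).

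Two differences from the model of GSS account for this. The first concerns the phase of the long wave. With $Z=-Ue^{i\varphi}$, Eq. (3) becomes

$$\frac{dq}{dt}=-U\sin\varphi,\qquad \frac{dU}{dt}=4\sin\varphi,\qquad \frac{d\varphi}{dt}=q+\frac{4\cos\varphi}{U}.$$

The last term, the back influence on the phase, is missing from their system. It is of leading order, and it stabilises the crest.

The second difference is that their equation for $dq/dt$ contains the additional loss $-2\pi k$. The following interpretation, which is not used in the proofs, explains its absence here. The wave radiated by one soliton has the wavenumber of the background and reaches the next soliton after a time $\pi k$. It is therefore part of the background, and its emission is the term $-4i$ in Eq. (3). The complex amplitude jumps by $-4\pi ik$ across each soliton, so the mean amplitude $Z$ already differs from the incoming one by $-2\pi ik$. Adding a separate loss counts this radiation twice.

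The results are asymptotic in $k$, and the constants have not been evaluated. They do not exclude the breakdown of the structure at a given moderate period. They concern $\Lambda$-periodic fields with long-wave amplitude bounded as $k\to0$. A single soliton on an infinite wave train, perturbations of other periods, strongly nonlinear backgrounds, and the fate of nonstationary trough solitons beyond the time $k^{-2}\ln(1/k)$ are not covered.
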